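# Average Edit Distance for Pushdown Automata

Claude

*Autonomous unpublished manuscript*

**Abstract.** The average edit distance from a language $L$ to a language $R$ is the worst-case number of edits per letter needed to turn long words of $L$ into words of $R$. It is computable for regular languages. Chatterjee, Henzinger, Ibsen-Jensen and Otop expected most of its pushdown versions to be undecidable. We show that the version arising in verification is decidable: the average edit distance from a pushdown automaton to a finite automaton is a computable rational number. Comparing it with a threshold is coNExpTime-complete, already for deterministic pushdown automata, one fixed regular target and threshold $1/2$. For every fixed target it can be approximated in polynomial time. We also show that computability is lost if the target is a deterministic pushdown automaton, if the source is an indexed language, or if the edits must be made by a streaming transducer.

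## 1. Introduction

*Average edit distance.* Let $ed(w,R)$ be the least number of insertions, deletions and substitutions that turn a word $w$ into a word of $R$. For an infinite language $L$ and a non-empty language $R$, the *average edit distance* is
$$aed(L,R)=\lim_{k\to\infty}\ \sup\Big\{\frac{ed(w,R)}{|w|}\ :\ w\in L,\ |w|\ge k\Big\}.$$
It was introduced by Benedikt, Puppis and Riveros [2] under the name asymptotic cost. For example, the average edit distance from $\{a^kb^k : k\ge 0\}$ is $0$ to $a^*b^*$ and $1/2$ to $b^*a^*$.

*Significance of average edit distance.* In quantitative verification, $L$ is the set of traces of a program and $R$ is a specification. The edit distance $ed(L,R)=\sup_{w\in L}ed(w,R)$ is infinite as soon as some loop or recursion can repeat a violation. It therefore does not distinguish a program that errs once in a million steps from one that errs at every step. The average edit distance does.

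*Our models.* Sources and targets are given by deterministic or non-deterministic finite automata (DFA, NFA) or pushdown automata (DPDA, PDA). The central case is a pushdown source, which models a recursive program, and a finite-state target.

*Previous results.* For finite automata, $aed$ is rational and computable, and its streaming variant is solved through mean-payoff games [2]. Chatterjee, Henzinger, Ibsen-Jensen and Otop [1] determined the complexity of bounding $ed(L,R)$, and of deciding its finiteness, for pushdown sources and regular targets. They left the average measure open. They predicted that most questions about it are undecidable for pushdown automata, because mean-payoff pushdown games are undecidable [6]. Fisman and Meirom [4] recently studied a variant based on normalized edit distance. They gave an approximation algorithm for regular languages and an exact algorithm for *bounded* context-free languages. To our knowledge, no algorithm was known for either measure on arbitrary context-free sources.

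| Source | Target DFA or NFA | Target DPDA or PDA |
|---|---|---|
| DFA, NFA | decidable [2] | **undecidable (Prop. 5.1)** |
| DPDA, PDA | **coNExpTime-complete (Thm. 3.1)** | **undecidable (Prop. 5.1)** |
| indexed grammar | **undecidable (Prop. 5.2)** | **undecidable (Prop. 5.1)** |

Table 1. Deciding $aed(L,R)\le\theta$. Bold entries are proved here.

*Our contributions.*

1. The average edit distance from a PDA to an NFA is rational and computable. The proof covers arbitrary non-negative edit costs.
2. Its threshold problem is coNExpTime-complete, even for a DPDA source and a fixed target. The value can have a doubly exponential denominator. For a fixed target, however, it can be approximated within $\varepsilon$ in time polynomial in the source and $1/\varepsilon$.
3. The threshold problem for the directed measure of [4], from context-free to regular languages, is also coNExpTime-complete.
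4. The prediction of [1] is correct for streaming editors and for pushdown targets. The decidability result also fails for indexed sources.

*Related work.* Our upper bound uses the local determinization of [2] and the compact decomposition of context-free words from [1]. The closest work in technique is that of Balasubramanian, Majumdar, Thinniyam and Zetzsche [5], who proved that reachability in continuous pushdown vector addition systems is NExpTime-complete. They also split derivations into a pump-free tree and pumps described by linear arithmetic. Our lower bound borrows their exponential-precision encoding and their simulation of zero tests by a controlling counter.

Two differences require new arguments. First, we must optimize against *all* repairs of a word, and the cost of repair depends on the order of its letters. Second, their steps are scaled by factors in $(0,1]$, whereas our measure is invariant under scaling. Steps may be skipped or repeated at will, and a strict threshold forces every test to have some slack.

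## 2. Preliminaries

### 2.1. Words, languages and automata

**Pushdown automata and grammars.** As in [1], a PDA reads one letter per transition, can detect an empty stack, and accepts in a final state with empty stack. Our lower bounds hold in this model. Our upper bounds use only that a PDA can be converted in polynomial time to a context-free grammar in Chomsky normal form [11], so they also allow silent transitions. We disregard the empty word in this conversion.

**Repair automata.** A *repair automaton* is a finite automaton whose edges carry a label from $\Sigma\cup\{\epsilon\}$ and a cost in $\mathbb N$, written in binary. We require that:

- every state lies on an accepting path;
- every state has an $a$-labelled loop for every $a\in\Sigma$;
- whenever there is an edge from $p$ to $q\ne p$, there is an $\epsilon$-edge from $p$ to $q$.

Let $f(w)$ be the least cost of an accepting path labelled $w$.

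A trimmed NFA for $R$ yields a repair automaton with $f(w)=ed(w,R)$. Each transition $(p,b,q)$ gives a $b$-edge of cost $0$, an $a$-edge of cost $1$ for each $a\neq b$ (substitution), and an $\epsilon$-edge of cost $1$ (insertion). The loops have cost $1$ (deletion). Changing these costs gives weighted edit distances. We write $aed(L,f)$ for the average defined with $f(w)$ in place of $ed(w,R)$.

**Linear programming.** We use three standard facts [12].

- Linear programs are solvable in polynomial time and have rational optima of polynomial size.
- A system $Ax\ge b$ is solvable iff $y^\top b\le0$ for all $y\ge0$ with $y^\top A=0$ (Farkas' lemma).
- Two closed convex cones are equal if the same linear functionals are non-positive on them.

### 2.2. Problem statement

**Definition 2.1.** For classes $\mathcal C_1,\mathcal C_2$ of automata, $\mathsf{AED}(\mathcal C_1,\mathcal C_2)$ is the following problem. Given an automaton in $\mathcal C_1$ for an infinite language $L$, an automaton in $\mathcal C_2$ for a non-empty language $R$, and a rational $\theta$ in binary, decide whether $aed(L,R)\le\theta$. The *strict* version asks whether $aed(L,R)<\theta$.

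## 3. Average edit distance from pushdown to regular languages

**Theorem 3.1.**

1. *For $L$ given by a PDA and $R$ given by an NFA, $aed(L,R)$ is a rational number with at most exponentially many bits, and it is computable in exponential space. Every $w\in L$ satisfies $ed(w,R)\le aed(L,R)\cdot|w|+c$, where $c$ is at most exponential in the input size.*
2. *For $\mathcal C_1\in\{\mathsf{DPDA},\mathsf{PDA}\}$ and $\mathcal C_2\in\{\mathsf{DFA},\mathsf{NFA}\}$, the problem $\mathsf{AED}(\mathcal C_1,\mathcal C_2)$ and its strict version are coNExpTime-complete. Hardness holds for $\theta=1/2$ and a fixed regular target $R_0$.*
3. *For every $g$ there is a DPDA of size polynomial in $g$ whose language $L$ satisfies $0<aed(L,R_0)-\frac12\le 2^{-2^g}$.*

*Part (1) and the upper bounds in (2) hold for all repair automata.*

By (1), $aed(L,R)=0$ iff $ed(L,R)$ is finite, and then $ed(L,R)$ is at most exponential. The dichotomy of [1] is thus the case of slope zero.

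Section 3.1 proves the upper bounds and Section 3.2 the lower bounds. Section 3.3 treats approximation, and Section 3.4 treats normalized edit distance.

### 3.1. Upper bound

Fix a repair automaton with $n$ states and costs at most $W\ge1$, and put $B=nW$. Fix a grammar $G$ for $L$ in Chomsky normal form, with $T$ non-terminals and start symbol $S$.

**Intuition.** Inside a strongly connected component, the cost of repair is additive up to a constant. A repair changes component only a bounded number of times. On a long periodic block it gains almost nothing by changing component in the middle, since it could spend the whole block in the cheapest component that it visits. We show that the worst words consist of boundedly many periodic blocks. The best repair is then a shortest path in a finite graph, and the worst word is found by linear programming.

**Components and profiles.** Let the automaton have $m$ strongly connected components, ordered by reachability $\preceq$. If $q$ is reachable from $p$, then some $\epsilon$-path from $p$ to $q$ costs at most $B$.

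For a component $C$, let $d_C(w)$ be the least cost of a path labelled $w$ inside $C$, with arbitrary endpoints. The loops give $d_C(w)\le W|w|$. Splitting and joining paths gives
$$d_C(u)+d_C(v)\le d_C(uv)\le d_C(u)+d_C(v)+B. \tag{1}$$
Hence $\varphi_C(u)=\lim_\ell d_C(u^\ell)/\ell$ exists, and
$$d_C(u)\le\varphi_C(u)\le d_C(u)+B,\qquad \varphi_C(u^\ell)=\ell\,\varphi_C(u),\qquad \varphi_C(u)\le W|u|. \tag{2}$$

The *profile* $\varphi(u)\in\mathbb R^{1+m}$ has coordinate $0$ equal to $|u|$ and coordinate $C$ equal to $\varphi_C(u)$. For a sequence $z=(z_1,\dots,z_k)$ of non-negative vectors in $\mathbb R^{1+m}$, define
$$\mathrm{len}(z)=\sum_i z_i[0],\qquad \mathrm{price}(z)=\min_{C_1\preceq\dots\preceq C_k}\ \sum_i z_i[C_i].$$
Both functions are continuous and positively homogeneous.

**Lemma 3.2.** *Let $w_\ell=s_0u_1^\ell s_1\cdots u_k^\ell s_k$ and $z=(\varphi(u_1),\dots,\varphi(u_k))$. Then*

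(a) $f(w_1)\le \mathrm{price}(z)+(k+1)B+W\sum_i|s_i|$;

(b) $f(w_\ell)\ge(\ell-m)\,\mathrm{price}(z)-kmB$ *for all $\ell\ge m$.*

*Proof.* (a) Take a chain $C_1\preceq\dots\preceq C_k$ attaining the price. Read $u_i$ inside $C_i$ at cost $d_{C_i}(u_i)\le\varphi_{C_i}(u_i)$. Join these paths to each other, to an initial state and to a final state by $k+1$ $\epsilon$-paths. Read the words $s_i$ on loops.

(b) Split an optimal path for $w_\ell$ into subpaths, one for each $s_i$ and one for each copy of each $u_i$. Among the components visited while reading $u_i^\ell$, let $C_i$ minimize $\varphi_C(u_i)$. Then $C_1\preceq\dots\preceq C_k$.

At most $m-1$ copies of $u_i$ contain a change of component. The other copies form at most $m$ runs of consecutive copies, each inside one component. By (2), a run of $r$ copies inside $C$ costs at least
$$d_C(u_i^r)\ge r\varphi_C(u_i)-B\ge r\varphi_{C_i}(u_i)-B.$$
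So reading $u_i^\ell$ costs at least $(\ell-m)\varphi_{C_i}(u_i)-mB$. Sum over $i$. ∎

**Pumps and skeletons.** An *$A$-pump* is a pair $(u,v)$ of terminal words with $A\to^*uAv$. We allow $(\epsilon,\epsilon)$. Put
$$\Phi_A=\{(\varphi(u),\varphi(v)) : (u,v)\text{ is an $A$-pump}\},$$
and let $K_A$ be the closed convex cone generated by $\Phi_A$.

A *skeleton* is a complete derivation tree from $S$ with at most $T$ non-terminals on each branch. By *nodes* we mean those labelled by non-terminals. A skeleton has fewer than $2^T$ nodes and at most $2^{T-1}$ terminal leaves.

*Inserting* an $A$-pump $(u,v)$ at a node labelled $A$ means surrounding the word derived at that node by $u$ and $v$. Inserting a pump at every node gives a word of $L$. The converse is the compact decomposition of [1].

**Lemma 3.3.** *Every non-empty word of $L$ arises from a skeleton by inserting one pump at each node.*

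*Proof.* Take a derivation tree with root label $A$, and choose a deepest node labelled $A$. The part of the tree outside that node's subtree is an $A$-pump. Keep the chosen node, and recurse into its children, whose subtrees do not contain $A$. No non-terminal repeats on a branch of the resulting tree. ∎

**Lemma 3.4.** *For each $y\in K_A$ there are $A$-pumps $(u_j,v_j)$ with $\frac1j(\varphi(u_j),\varphi(v_j))\to y$ as $j\to\infty$.*

*Proof.* Let $Z$ be the set of points $y$ whose distance to $\frac1j\Phi_A$ tends to $0$. This set is closed. It contains $c\,\Phi_A$ for every $c\ge0$, since we may take $\lfloor cj\rfloor$-th powers of a pump.

If $(u,v)$ and $(u',v')$ are $A$-pumps, so is $(uu',v'v)$. By (1) and (2), its pair of profiles differs from the sum of the two pairs by at most $2B$ in each coordinate. So $Z$ is closed under addition, and $K_A\subseteq Z$. ∎

A *filling* of a derivation tree assigns a pair $(l,r)\in K_A$ to each node, where $A$ is the label of the node. We view a filling as a sequence of vectors. Traverse the tree depth-first from left to right, writing $l$ on entering the node and $r$ on leaving it.

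**Proposition 3.5.** *We have*
$$aed(L,f)=\max\{\mathrm{price}(z) : z\text{ is a filling of a skeleton and }\mathrm{len}(z)=1\}.$$
*Moreover, $f(w)\le aed(L,f)\cdot|w|+2^{T+2}B$ for all $w\in L$.*

*Proof.* There are finitely many skeletons. For each of them the fillings of length $1$ form a compact set, because $0\le z_i[C]\le Wz_i[0]$. Some such filling exists by Lemma 3.3, since $L$ is infinite. So the maximum exists; call it $\rho$. By homogeneity, every filling of a skeleton satisfies $\mathrm{price}(z)\le\rho\,\mathrm{len}(z)$.

Decompose $w\in L$ by Lemma 3.3. The profiles of the inserted pumps form a filling $z$ with fewer than $2^{T+1}$ vectors and $\mathrm{len}(z)\le|w|$. Lemma 3.2(a) gives $f(w)\le\rho|w|+2^{T+2}B$. This bound also holds for $w=\epsilon$. Hence $aed(L,f)\le\rho$.

Conversely, let $z$ attain $\rho$. Apply Lemma 3.4 at every node. This gives pumps whose profiles form fillings $z^j$ with $z^j/j\to z$. Fix a large $j$ and insert the $\ell$-th powers of these pumps. We obtain words $w_\ell\in L$ of length $\ell\,\mathrm{len}(z^j)+O(1)$. Lemma 3.2(b), with $\ell\to\infty$, gives
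$$aed(L,f)\ge\mathrm{price}(z^j)/\mathrm{len}(z^j).$$
The right-hand side tends to $\rho$ as $j\to\infty$. ∎

It remains to compute the cones. We determinize the components only inside this computation. The skeletons remain those of the original grammar, which saves an exponential.

**Lemma 3.6.** *The cone $K_A$ is a linear image of a polyhedral cone whose description can be constructed in time polynomial in the input size and $(B+1)^n$.*

*Proof.* For $q\in C$, let $x_w(q)$ be the least cost of a path inside $C$ that is labelled $w$ and ends in $q$. Then $d_C(w)=\min_{q\in C}x_w(q)$, and $0\le x_w(q)-d_C(w)\le B$. Also
$$x_{wa}(q)=\min_{p\in C}\big(x_w(p)+c(p,a,q)\big),$$
where $c(p,a,q)$ is the least cost of a path labelled $a$ from $p$ to $q$.

So the normalized vector $(x_w(q)-d_C(w))_{q\in C}$ and the letter $a$ determine both the next normalized vector and the increment $d_C(wa)-d_C(w)$. Treating all components together gives a DFA with at most $(B+1)^n$ states and vector outputs on its transitions. Its outputs on $w$ sum to $\psi(w)=(|w|,(d_C(w))_C)$.

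The language $\{u\#v : (u,v)\text{ is an $A$-pump}\}$ has a grammar of polynomial size. Add to $G$ the productions $\hat X\to\hat YZ\mid Y\hat Z$ for each production $X\to YZ$, add $\hat A\to\#$, and start from $\hat A$. Take the usual product of this grammar with the DFA, restarting the DFA at $\#$ and using separate output coordinates after it. Remove useless non-terminals.

The result is a grammar $H$ in which each production $r$ carries a vector $g_r$. The total weights of its complete derivations form exactly the set
$$\Psi=\{(\psi(u),\psi(v)) : (u,v)\text{ is an $A$-pump}\}.$$

Let $o(X,r)$ count the occurrences of $X$ on the right-hand side of $r$. Define the polyhedral cone
$$F=\Big\{\sum_r y_rg_r\ :\ y\ge0,\ \ \sum_{r\text{ expands }X}y_r=\sum_r o(X,r)\,y_r\ \text{ for all non-terminals }X\text{ of }H\Big\}.$$
We claim that $K_A=F$. It suffices to show that the following are equivalent for every linear functional $\lambda$:

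- (i) $\lambda\le0$ on $K_A$;
- (ii) $\lambda$ is bounded above on $\Psi$;
- (iii) there are reals $\pi(X)$ with $\pi(X)\ge\lambda(g_r)+\sum_Yo(Y,r)\pi(Y)$ whenever $r$ expands $X$;
- (iv) $\lambda\le0$ on $F$.

By (2), $\psi$ and $\varphi$ differ by at most $B$ in each coordinate, so (i) implies (ii). Applying (ii) to the powers $(u^\ell,v^\ell)$ of a pump and dividing by $\ell$ gives (i).

Assume (ii), and let $\pi(X)$ be the supremum of the $\lambda$-weights of complete derivations from $X$. It is finite because $X$ is useful, and it satisfies (iii). Conversely, (iii) bounds the $\lambda$-weight of every complete derivation from $X$ by $\pi(X)$, by induction on the derivation. This gives (ii).

Finally, (iii) and (iv) are equivalent by Farkas' lemma. ∎

*Proof of the upper bounds in Theorem 3.1.* Fix a skeleton. By Lemma 3.6, its fillings $z=(z_1,\dots,z_k)$ are described by an exponential-size system of linear constraints with auxiliary variables. Add the constraint $\mathrm{len}(z)=1$, and add variables $t$ and $t_i(C)$ subject to
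$$t_0(C)=0,\qquad t_i(C)\le t_{i-1}(C')+z_i[C]\ \ \text{for }C'\preceq C,\qquad t\le t_k(C).$$
These are shortest-path inequalities. For fixed $z$, the largest feasible $t$ is $\mathrm{price}(z)$.

By Proposition 3.5, $aed(L,f)$ is the largest optimum of these linear programs over all skeletons. It is therefore rational with exponentially many bits, and enumerating the skeletons computes it in exponential space. To verify $aed(L,f)>\theta$ or $aed(L,f)\ge\theta$, guess a skeleton and solve its program. This takes non-deterministic exponential time. ∎

### 3.2. Lower bound

We start from the exponential tiling problem, which is NExpTime-complete [10]. Its input consists of tiles $0,\dots,b-1$, horizontal and vertical compatibility relations, and a number $g$ in unary. It asks for a compatible tiling of the $N\times N$ square, $N=2^g$, with tile $0$ in the first cell. We may assume $b,g\ge2$.

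Consider words over the letters $(j,d)$, where $j\in\{1,2\}$ and $0\le d<b$. *Track $j$* of such a word is the sequence of digits $d$ in its letters $(j,d)$. The word is *matching* if its two tracks are equal.

**Lemma 3.7.** *The following problem is NExpTime-hard. The input is a number $M$ in binary and a non-recursive grammar with non-empty language, all of whose words have two tracks of length $M$. The question is whether the grammar generates a matching word.*

*Proof.* List the cells row by row. A cell with tile $d$ contributes $(2,d)$, unless it is in the first row. It then contributes $(1,d')$ for some tile $d'$ allowed next to it in the following row, unless it is in the last row. Both tracks have length $M=N(N-1)$. Track 1 predicts the rows $2,\dots,N$, and track 2 lists them. So the tracks can be made equal iff the vertical constraints hold.

The grammar enforces the horizontal constraints and the first tile. It uses non-terminals for segments of $2^i$ cells with specified first and last tiles, in a first, middle or last row. It generates the $N-2$ middle rows by repeated doubling. If its language is empty, we output a fixed negative instance instead. ∎

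**Intuition.** We first express matching by homogeneous linear inequalities, and then express these by edit distances. Each track is read as a number in base $b$, using a register that is divided by $b$ after every digit. Division requires zero tests, which a controlling counter enforces. All tests have a slack $\sigma$. The final tests force $\sigma$ to be smaller than the last digit position, so the slack cannot hide a mismatch.

**A register program.** We use real registers $\sigma,u,p_1,p_2,c,x$, all initially $0$. A *step* adds a fixed vector, multiplied by a non-negative *multiplicity*. Fix a word $\omega$ of the grammar of Lemma 3.7. Its program begins with two steps,
$$[\sigma\mathrel{+}=1]\qquad\text{and}\qquad[u\mathrel{+}=1,\ p_1\mathrel{+}=1,\ p_2\mathrel{+}=1].$$
The registers $\sigma$ and $u$ never change afterwards. Each letter $(j,d)$ of $\omega$ then contributes a *gadget* of four steps, with multiplicities shown as exponents:
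$$[p_j\mathrel{-}=1,\ x\mathrel{+}=(-1)^jd]^{\alpha}\quad[p_j\mathrel{+}=1,\ c\mathrel{+}=1]^{\beta}\quad[p_j\mathrel{-}=1,\ c\mathrel{+}=1]^{\gamma}\quad[p_j\mathrel{+}=1/b]^{\alpha}.$$
The first and last steps of a gadget share their multiplicity. Otherwise all multiplicities are independent. Let $\xi$ be the vector of multiplicities.

Put $\kappa=8M(8Mb+3)+1$, and define the linear forms
$$\begin{aligned}
&h_0=\sigma, && h_1=p_1+\sigma, && h_2=p_2+\sigma, && h_3=u-p_1+\sigma,\\
&h_4=u-p_2+\sigma,\quad && h_5=c-4Mu+\sigma,\quad && h_6=p_1-\kappa\sigma+x,\quad && h_7=p_1-\kappa\sigma-x.
\end{aligned}$$
Let $\Delta_\omega(\xi)$ be the minimum of the values of $h_1,\dots,h_4$ after every step and the values of $h_5,h_6,h_7$ at the end. This function is continuous and positively homogeneous.

**Lemma 3.8.** *If $\omega$ is matching, then $\Delta_\omega(\xi)>0$ for some $\xi$. Conversely, if $\Delta_\omega(\xi)\ge0$ for some $\xi\neq0$, then $\omega$ is matching and $\sigma\le ub^{-M}$.*

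*Proof.* Let $\omega$ be matching. Take $u=1$ and all $\beta=\gamma=1$. Take $\alpha=b^{1-i}$ in the $i$-th gadget of each track. Both $p_j$ stay in $[0,1]$, and at the end $p_1=b^{-M}$, $c=4M$ and $x=0$. Any $\sigma$ with $0<\sigma<b^{-M}/\kappa$ gives $\Delta_\omega(\xi)>0$.

Conversely, assume $\Delta_\omega(\xi)\ge0$. From the second step on we have $-\sigma\le p_j\le u+\sigma$. So each of the $4M$ multiplicities $\beta,\gamma$ is at most $u+2\sigma$. By $h_5\ge0$, their sum is at least $4Mu-\sigma$. Each of them is therefore at least $u-(8M-1)\sigma$.

Put $\eta=8M\sigma$. Since $p_j\le u+\sigma$ after the second step of a gadget, we get $|p_j|\le\eta$ after its first step and after its third step.

Fix a track $j$. Let $\alpha_i$ be the multiplicity $\alpha$ of its $i$-th gadget. Let $\pi_i$ be the value of $p_j$ after that gadget, with $\pi_0=u$. We have shown that
$$|\alpha_i-\pi_{i-1}|\le\eta,\qquad|\pi_i-\alpha_i/b|\le\eta.$$
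As $b\ge2$, induction gives $|\alpha_i-ub^{1-i}|\le4\eta$ and $|\pi_i-ub^{-i}|\le3\eta$.

Let $D_j$ be the integer whose base-$b$ digits are track $j$, and put $x^*=ub^{1-M}(D_2-D_1)$. The final value of $x$ satisfies $|x-x^*|\le 2M\cdot b\cdot4\eta$. The inequalities $h_6,h_7\ge0$ give
$$|x|+\kappa\sigma\le p_1\le ub^{-M}+3\eta.$$
Since $\kappa\sigma=(8Mb+3)\eta+\sigma$, we conclude that
$$|x^*|+\sigma\le ub^{-M}.$$

If $u=0$, then $\sigma=0$. Both $p_j$ are then always zero, which forces $\xi=0$. If $u>0$, then $b\,|D_2-D_1|\le1$, so $D_1=D_2$. ∎

**The target.** Let $\Sigma=\{0,1\}^8$, with bits numbered $0,\dots,7$. Let $\Sigma_j$ be the set of letters whose bit $j$ is zero. The fixed target is
$$R_0=\bigcup_{j=1}^4\Sigma_j^*\Sigma_0^*\ \cup\ \bigcup_{j=5}^7\Sigma_j^*.$$
Define the *excess* $\mathrm{ex}_j(w)$ as the number of letters of $w$ outside $\Sigma_j$, minus $|w|/2$. The distance $ed(w,\Sigma_j^*)$ is the number of letters outside $\Sigma_j$. Hence
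$$ed(w,R_0)-\frac{|w|}2=\min\Big\{\min_{\substack{1\le j\le4\\ w=w'w''}}\big(\mathrm{ex}_j(w')+\mathrm{ex}_0(w'')\big),\ \min_{5\le j\le7}\mathrm{ex}_j(w)\Big\}. \tag{3}$$

**The source.** Two letters that agree in bit $j$ and differ in all other bits have total excess $\pm1$ in coordinate $j$ and $0$ elsewhere. By repeated doubling, every integer vector is therefore the excess of a word generated by a polynomial-size grammar with one production per non-terminal. For each step vector $v$, let $E_v$ be a non-terminal that generates in this way a word of excess $b\cdot(h_0(v),\dots,h_7(v))$. Also add the productions $Y_v\to E_vY_v\mid\epsilon$.

In the grammar of Lemma 3.7, replace each terminal $(j,d)$ by a non-terminal $X$ with productions
$$X\to E_{v_1}XE_{v_4}\ \mid\ Y_{v_2}Y_{v_3},$$
where $v_1,\dots,v_4$ are the steps of its gadget. A new start production generates the non-terminals $Y_v$ of the two initial steps, followed by the old start symbol.

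Finally, prefix the right-hand side of every production with a *name*. Names are distinct non-empty words of equal logarithmic length. They are built from the blocks $\mathbf{01}$ and $\mathbf{10}$, where $\mathbf 0$ and $\mathbf 1$ are the all-zero and all-one letters. Names have excess zero. Let $L$ be the resulting language.

A DPDA of polynomial size recognizes $L$. It keeps the pending grammar symbols on its stack and compares terminals with the input. When a non-terminal is on top, it reads a name and applies the named production on the last letter of that name.

**Lemma 3.9.** *If the grammar of Lemma 3.7 generates a matching word, then $\frac12<aed(L,R_0)\le\frac12+b^{-M}$. Otherwise $aed(L,R_0)<\frac12$.*

*Proof.* The non-recursive grammar has finitely many derivation trees. Fix one, with word $\omega$. The corresponding words of $L$ are indexed by the integer multiplicity vectors $\xi$. They have the form
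$$w_\xi=s_0\,y_1^{e_1}s_1\cdots y_k^{e_k}s_k.$$
Here $e_i$ is the multiplicity of the $i$-th step, the $s_i$ are fixed words of excess zero, and $y_i$ is a fixed word with the excess assigned to that step. Thus $|w_\xi|=\Lambda(\xi)+O(1)$ for a linear form $\Lambda$ with positive coefficients. All $O(1)$ terms are independent of $\xi$.

In (3), moving the split to a boundary between copies of some $y_i$ changes the value by $O(1)$. Along these boundaries the value is affine in the number of copies read, so it is smallest at an end of the block. Only the first step has non-zero excess in coordinate $0$. A split after a step therefore gives $b$ times the current value of $h_j$. A split before the first step gives $b\sigma$, the same as a split just after it. Hence
$$ed(w_\xi,R_0)=|w_\xi|/2+b\,\Delta_\omega(\xi)+O(1).$$

By homogeneity, continuity and the density of rational directions,
$$aed(L,R_0)=\frac12+\max\ \max_{\xi\ge0,\ \Lambda(\xi)=1}b\,\Delta_\omega(\xi),$$
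where the outer maximum ranges over the derivation trees. The inner maxima are attained, so Lemma 3.8 gives both strict inequalities.

For the remaining bound, suppose $\Delta_\omega(\xi)\ge0$. Then $\Delta_\omega(\xi)\le\sigma\le ub^{-M}$. Also $\Lambda(\xi)\ge bu$, because the word for the second initial step has excess $b$ in coordinate $1$. So $b\,\Delta_\omega(\xi)\le b^{-M}\Lambda(\xi)$. ∎

*Proof of the lower bounds in Theorem 3.1.* Lemmas 3.7 and 3.9 show that $aed(L,R_0)\le\frac12$ and $aed(L,R_0)<\frac12$ are both coNExpTime-hard. For (3), take $b=2$, $M=2^g$, and a grammar of size $O(g)$ for the single word $((1,0)(2,0))^M$. ∎

### 3.3. Parameterized complexity

Fixing the target does not make exact comparison easier, but it does make approximation tractable.

**Theorem 3.10.** *For $0<\varepsilon\le\frac12$, the value $aed(L,f)$ can be approximated within $\varepsilon$ in time $(|G|W/\varepsilon)^{O(n^2)}$ times a polynomial in the input size. For a fixed target, this is polynomial in the size of the source and in $1/\varepsilon$.*

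*Proof.* For a sequence $z=(z_1,\dots,z_k)$ and components $C\preceq C'$, let $\Pi(z)[C,C']$ be the least value of $\sum_iz_i[C_i]$ over chains $C\preceq C_1\preceq\dots\preceq C_k\preceq C'$. The other entries of the matrix $\Pi(z)$ are $\infty$; scaling and distances below concern only the finite entries. Concatenation of sequences corresponds to the min-plus product $\otimes$, and $\mathrm{price}(z)$ is the least entry of $\Pi(z)$.

Let $\mathcal M(A,h)$ be the set of matrices $\Pi(z)$, where $z$ has length at most $1$ and fills a derivation tree with root $A$ and at most $h$ non-terminals per branch. Their finite entries lie in $[0,W]$. By Proposition 3.5, $aed(L,f)$ is the maximum over $\mathcal M(S,T)$ of the least entry.

We have $\mathcal M(A,0)=\emptyset$. For $h\geq 1$, let $(l,r)$ range over the points of $K_A$ with $l[0]+r[0]\le1$. A production $A\to a$ contributes the matrices $\Pi(l)\otimes\Pi(r)$ to $\mathcal M(A,h)$. A production $A\to YZ$ contributes the matrices
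$$\Pi(\lambda_0l)\otimes\lambda_1P_1\otimes\lambda_2P_2\otimes\Pi(\lambda_0r),$$
where $P_1\in\mathcal M(Y,h-1)$, $P_2\in\mathcal M(Z,h-1)$, and the $\lambda_i\ge0$ sum to $1$.

Evaluate this recurrence on grids of mesh $\delta$. Replace the points $(l,r)$ by corners of the grid boxes that contain such a point; Lemma 3.6 finds these boxes by linear programming. Take the $\lambda_i$ from a grid on the simplex, and round the resulting matrix entries.

The min-plus product is $1$-Lipschitz in each factor for the maximum norm, and $\lambda_1+\lambda_2\le1$. So the Hausdorff distance between the computed set and $\mathcal M(A,h)$ grows by only $O(W\delta)$ per level. Choose $\delta=\Theta(\varepsilon/(WT))$. Every grid then has $(WT/\varepsilon)^{O(n^2)}$ points, which gives the bound. ∎

### 3.4. Normalized edit distance

An alignment of $w$ with another word that makes $e$ edits, $i$ of them insertions, has length $|w|+i$. The *normalized edit distance* [13] is the least value of $e/(|w|+i)$ over all alignments. Using it in place of $ed/|w|$ in the definition of $aed$ gives the directed asymptotic Hausdorff distance $AH(L,R)$ of [4].

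**Corollary 3.11.** *Deciding $AH(L,R)\le\theta$ for a PDA, an NFA and a rational $\theta$ is coNExpTime-complete.*

*Proof.* We may assume $0\le\theta<1$. Let $f_\theta$ be the distance to $R$ in which insertions cost $1-\theta$ and the other edits cost $1$. After scaling the costs, it is given by a repair automaton. We claim that $AH(L,R)\le\theta$ iff $aed(L,f_\theta)\le\theta$.

For an alignment put $D=e-\theta(|w|+i)$. The least value of $D$ over the alignments of $w$ with words of $R$ is $f_\theta(w)-\theta|w|$. If $aed(L,f_\theta)\le\theta$, then this least value is bounded above by a constant, by Proposition 3.5. Hence $AH(L,R)\le\theta$.

Otherwise there are $\delta>0$ and infinitely many $w\in L$ all of whose alignments with words of $R$ satisfy $D\ge\delta|w|$. As $e\ge i$, we also have $(1-\theta)i\le D+|w|$. So $|w|+i\le cD$ for a constant $c>0$, and $e/(|w|+i)\ge\theta+1/c$. This proves the claim and the upper bound.

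The language $R_0$ is closed under deleting letters, so insertions never help. Thus $f_{1/2}(w)=ed(w,R_0)$, and hardness follows from Theorem 3.1. ∎

## 4. Streaming repair from pushdown to regular languages

A *streaming editor* $\mathcal T$ is a DFA that outputs a word on each transition, and a last word that depends on the state reached. Let $sed(L,R)$ be the infimum, over all editors with $\mathcal T(L)\subseteq R$, of
$$\limsup_{w\in L,\ |w|\to\infty}\ ed(w,\mathcal T(w))/|w|.$$
For DFA sources and targets, optimal streaming editors with per-transition costs can be computed in polynomial time [2]. For pushdown sources, streaming repair is harder than unrestricted repair.

**Theorem 4.1.** *There is a fixed regular language $R_1$ such that no algorithm, given a DPDA for $L$, distinguishes $sed(L,R_1)\le\frac14$ from $sed(L,R_1)\ge\frac12$.*

*Proof.* Kopczyński [7] proved that it is undecidable whether two disjoint visibly pushdown languages $K_1,K_2$ of well-matched words are separated by a regular language. Visibly pushdown automata can be determinized and run in parallel [14]. So one DPDA can read a word of $K_1\cup K_2$, end with an empty stack, and know to which language the word belongs. A fixed-length binary encoding preserves this property and separability, so assume $K_1,K_2\subseteq\{0,1\}^*$. Put
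$$R_1=\{0,1\}^*(x^*a^*+y^*b^*),\qquad L=K_1\{(xy)^\ell a^{2\ell} : \ell\ge1\}\ \cup\ K_2\{(xy)^\ell b^{2\ell} : \ell\ge1\}.$$
The language $L$ is recognized by a DPDA.

Suppose a regular separator exists. An editor runs it on the binary prefix. It deletes the letters $y$ after a word of $K_1$, and the letters $x$ after a word of $K_2$. This costs $\ell$ on a word of length at least $4\ell$, so $sed(L,R_1)\le\frac14$.

Suppose no separator exists, and take any editor with $\mathcal T(L)\subseteq R_1$. A prefix of a word of $R_1$ has one of three types: it is *left* if it contains $x$ or $a$, *right* if it contains $y$ or $b$, and *neutral* otherwise. A DFA can track the editor's state together with the type of its output so far. This DFA reaches the same state on some $w_1\in K_1$ and $w_2\in K_2$, since otherwise it would yield a separator. So the outputs on $w_1(xy)^\ell$ and $w_2(xy)^\ell$ have the same type for every $\ell$.

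If this type is eventually left, then the output on $w_2(xy)^\ell b^{2\ell}$ contains neither $y$ nor $b$. It costs at least $3\ell$ edits. The right type is symmetric.

Otherwise the type is always neutral. Consider the input $w_1(xy)^\ell a^{2\ell}$ for large $\ell$. Apart from boundedly many steps, the editor repeats one cycle while reading $a^{2\ell}$. If this cycle outputs no $a$, then the whole output has $O(1)$ letters $a$. If it outputs an $a$, then it outputs neither $x$ nor $y$, and the whole output has $O(1)$ letters $x$ and $y$. In both cases at least $2\ell-O(1)$ edits are needed.

All these inputs have length $4\ell+O(1)$, so $sed(L,R_1)\ge\frac12$. ∎

The theorem also holds if edits are charged transition by transition. That charge is at least $ed(w,\mathcal T(w))$, and it is still $\ell$ for the editor built from a separator.

## 5. Average edit distance to PDA and from indexed languages

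**Proposition 5.1.** *$\mathsf{AED}(\mathsf{DFA},\mathsf{DPDA})$ is undecidable, even for $\theta=1/2$.*

*Proof.* We reduce from the universality of a PDA $\mathcal A$ over $\Sigma$, which is undecidable [11]. As in [1], we encode non-deterministic choices by auxiliary letters. Treat the transitions of $\mathcal A$ as new letters, and take three further letters $?$, $\diamond$ and $\#$.

Let $R$ consist of all concatenations of blocks $\delta_1a_1\cdots\delta_ta_t\diamond\#$, where $\delta_1\cdots\delta_t$ is an accepting run of $\mathcal A$ on $a_1\cdots a_t$. A DPDA recognizes $R$. Let $L=((?\Sigma)^*\,?\#)^*$. Every $?$ must be edited, so $ed(w,R)\ge|w|/2$ for all $w\in L$. If $\mathcal A$ is universal, then substituting these letters suffices, and $aed(L,R)=\frac12$.

Suppose $\mathcal A$ rejects $a_1\cdots a_t$. Put $y={?}a_1\cdots{?}a_t{?}\#$, and consider an alignment of $y^k$ with a word of $R$. Each of the $k-1$ factors $\#y$ contains an edit other than the deletion or substitution of a $?$. Otherwise, since letters from $\Sigma\cup\{\#\}$ alternate with auxiliary letters in $R$, the image of $y$ would be a block containing an accepting run on $a_1\cdots a_t$.

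Each additional edit lies in at most two of these factors. Hence $ed(y^k,R)\ge|y^k|/2+(k-1)/2$, and $aed(L,R)>\frac12$. ∎

Indexed languages are the languages of second-order pushdown automata, the next level above context-free languages.

**Proposition 5.2.** *No algorithm, given an indexed grammar for $L$, distinguishes $aed(L,a^*)\le\frac13$ from $aed(L,a^*)\ge\frac23$.*

*Proof.* The *value* of a probabilistic automaton is the supremum of its acceptance probabilities. For automata with rational transition probabilities, no algorithm distinguishes value at most $\frac13$ from value at least $\frac23$ [8, 9].

Let $D\ge2$ be a common denominator of the transition probabilities $P_s(q,q')$. Add a padding letter whose matrix is the identity. An indexed grammar first guesses an input word on its index stack, and then starts from the initial state. On popping a letter $s$, it replaces a state $q$ by a word with $D\cdot P_s(q,q')$ copies of each state $q'$. On an empty stack it outputs $b$ for an accepting state and $a$ for any other state.

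The fraction of letters $b$ in the generated word $w$ is the acceptance probability of the guessed input, and it equals $ed(w,a^*)/|w|$. Padding makes each such fraction occur for arbitrarily long words. So $aed(L,a^*)$ is the value of the automaton. ∎

## 6. Conclusions

The average edit distance from a recursive program to a regular specification is a computable rational number, and its threshold problem is coNExpTime-complete. The undecidability of mean-payoff pushdown games does not carry over, because the best repair of a long periodic word reduces to a choice of a chain of components. Together with [2], our results settle the decidability of the threshold problem for every pair of classes among DFA, NFA, DPDA and PDA.

We leave two questions open. Theorem 4.1 uses that editors have finite memory, so it does not cover streaming editors that can follow the source's stack. We also do not know whether the exact value is computable for multiple context-free sources.
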